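\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}{}^d}
\newcommand{\RD}{\overline{\mathbb R}{}^d_D}
\newcommand{\E}{\mathbb E}
\newcommand{\Disc}{\operatorname{Disc}}

\keywords{implicit extremes; regular variation on cones; domain of attraction; Fatou's lemma}

\begin{document}

\title{A Short Proof of the Limit Theorem for Implicit Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\ge 0$ be a homogeneous loss and let $X_{k(n)}$ be the observation with the largest loss among $n$ iid regularly varying random vectors. Scheffler and Stoev found the limit law of $X_{k(n)}$ after rescaling. We give a short proof of their theorem, under weaker assumptions on $f$. Conditioning on all but one of the observations and applying Fatou's lemma gives a lower bound on open sets. This bound is a measure of total mass one, so it is the limit law. The same argument, with compactness, characterizes the domains of attraction.
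\end{abstract}

\maketitle

\section{Introduction}

When a sea wall is overtopped, an engineer wants to know more than how high the water rose. The tide, the surge and the waves on that day all matter, and none of them need have set a record. The object of interest is the combination of factors that produced the worst outcome.

To model this, let $X_1,X_2,\ldots$ be independent copies of a random vector $X$ in $\rr^d$, let $f\ge 0$ be a loss function, and let $k(n)$ be an index $i\le n$ at which $f(X_i)$ is largest. Scheffler and Stoev \cite{SS} call $X_{k(n)}$ the \emph{implicit maximum} of the sample. Their main result \cite[Theorem 3.14]{SS} concerns a $1$-homogeneous, possibly discontinuous $f$, and a vector $X$ that varies regularly off the cone $\{f=0\}$, with index $\alpha$, normalization $a_n$ and limit measure $\nu$. It states that
\begin{equation}\label{e:intro}
 a_n^{-1}X_{k(n)}\Longrightarrow Y,\qquad P_Y(dx)=e^{-Cf(x)^{-\alpha}}\nu(dx),\qquad C=\nu\{f>1\}.
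\end{equation}
These limit laws underlie the later work of Goldbach \cite{Go} and Kremer \cite{Kr}. For the related theory of threshold exceedances, see Dombry and Ribatet \cite{DR}.

The purpose of this note is to prove \eqref{e:intro} more simply. An observation is the winner as soon as its loss exceeds the largest loss of the other $n-1$. After rescaling, that level converges to a Fr\'echet variable $Z$, which suggests the formula
\begin{equation}\label{e:mixture}
 P_Y(A)=\E\,\nu\bigl(A\cap\{f>Z\}\bigr).
\end{equation}
For open $A$, Fatou's lemma shows that the right-hand side is an asymptotic lower bound for $P(a_n^{-1}X_{k(n)}\in A)$. Its total mass is the mean of a standard exponential variable. Since this equals one, the lower bound is enough.

The proof in \cite{SS} conditions on the winner instead, and encloses its law between two measures with varying densities. Passing to the limit then takes the uniform convergence theorem for regularly varying functions and two approximation arguments (Lemmas A.1 and A.2 there), and the total mass is computed in polar coordinates. For continuous $f$, Section 5 of \cite{SS} offers a second route, through convergence to a Poisson process and continuity of a map on the space of point measures. We know of no other proof. The argument below needs no upper bound, no analysis of ties, no uniform convergence of tails and no point processes. It also allows two hypotheses to be weakened (Remark \ref{r:compare}).

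The ingredients are classical. Lemma \ref{l:key} is the lower bound in \cite[Lemma 2.1]{SS} with the order of integration reversed, and is a fixed-sample relative of Mecke's formula. The passage to the limit is in the spirit of Fatou's lemma for varying measures \cite{Se,FKZ}, although no result of that theory is used. Proving weak convergence by a lower bound on open sets is a standard device; see, for instance, the proof of \cite[Proposition 3.1]{SZM}. What we add is their combination through \eqref{e:mixture}.

\medskip
\noindent\emph{Plan of the paper.} Section \ref{s:prelim} contains the conditioning lemma and the textbook results that we use. The limit theorem is proved in Section \ref{s:limit} and its converse in Section \ref{s:doa}. Section \ref{s:ex} gives a loss that only the weakened hypotheses cover. Two standard facts are verified in the Appendix. All references to \cite{SS} are to the preprint of November 2014.

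\section{Preliminaries}\label{s:prelim}

Let $f:\rr^d\to[0,\infty)$ be Borel measurable, and let $k(n)\in\{1,\ldots,n\}$ be a random index with
\[
 f(X_{k(n)})=\max_{i\le n}f(X_i).
\]
Ties may be broken by any measurable rule. We write $P_X$ for the law of $X$.

\begin{lemma}\label{l:key}
Let $n\ge2$ and $L=\max_{i<n}f(X_i)$. For every Borel set $A$,
\[
 P(X_{k(n)}\in A)\ \ge\ n\,\E\,P_X\bigl(A\cap\{f>L\}\bigr).
\]
\end{lemma}

\begin{proof}
The $n$ events $\{X_i\in A,\ f(X_i)>\max_{j\ne i}f(X_j)\}$ are disjoint and equally likely, and each implies $X_{k(n)}\in A$. Compute the probability of the last one by conditioning on $X_1,\ldots,X_{n-1}$.
\end{proof}

Recall that Radon measures $\nu_n$ converge \emph{vaguely} to $\nu$ if $\int g\,d\nu_n\to\int g\,d\nu$ for all continuous $g$ with compact support. Besides basic integration theory, the proof of the limit theorem uses the following three results.

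\begin{itemize}
\item[(P1)] Probability measures $Q_n$ on a metric space converge weakly to a probability measure $Q$ if $\liminf_n Q_n(G)\ge Q(G)$ for all open $G$ \cite[Theorem 2.1]{B1}.
\item[(P2)] If $\nu_n\to\nu$ vaguely on a locally compact, second countable Hausdorff space, then every relatively compact Borel set $A$ satisfies
\[
 \nu(A^\circ)\le\liminf_n\nu_n(A)\le\limsup_n\nu_n(A)\le\nu(\overline A)
\]
\cite[Proposition 3.12]{R}.
\item[(Q)] If real random variables $M_n$ converge in distribution, there are variables $Z_n\stackrel{d}{=}M_n$ on one probability space that converge almost surely. One evaluates their quantile functions at a single uniform variable \cite[Theorem 25.6]{B2}.
\end{itemize}

\section{The limit law of the implicit maximum}\label{s:limit}

\subsection{Cones and regular variation}

We work in the setting of \cite{SS}. Let $\Rb=[-\infty,\infty]^d$, and let $D\subset\Rb$ be a closed cone, so that $\lambda D=D$ for all $\lambda>0$. The open set $\RD:=\Rb\setminus D$ is locally compact. A subset of it is \emph{bounded away from $D$} if it misses an open neighborhood of $D$. Since $\Rb$ is compact, such a set is relatively compact in $\RD$.

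\begin{defi}\label{d:rv}
Let $\alpha>0$, and let $a_n>0$ satisfy $a_{\lfloor sn\rfloor}/a_n\to s^{1/\alpha}$ for all $s>0$. We write $X\in RV_\alpha(\{a_n\},D,\nu)$ if
\[
 \nu_n:=nP(a_n^{-1}X\in\cdot\,)\longrightarrow\nu\quad\text{vaguely on }\RD,
\]
where $\nu$ is a non-zero Radon measure carried by $\rr^d\setminus D$.
\end{defi}

The limit measure has the following well-known property; compare \cite[Theorem 3.1]{LRR}. A proof is included in the Appendix.

\begin{fact}\label{f:scaling}
For all $\lambda>0$ and all Borel $A\subset\RD$, we have $\nu(\lambda A)=\lambda^{-\alpha}\nu(A)$.
\end{fact}

Polar coordinates are needed only for a second formula for the constant $C$. They are given by a continuous, $1$-homogeneous function $\tau:\Rb\to[0,\infty]$ that is finite on $\rr^d$ and has $\{\tau=0\}=D$. For $x\in\rr^d\setminus D$, the angle $\theta(x)=x/\tau(x)$ lies in $S=\{\tau=1\}\cap\rr^d$. The \emph{spectral measure} of $\nu$ is the finite measure
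\[
 \sigma(B)=\nu\{x\in\rr^d:\ \tau(x)>1,\ \theta(x)\in B\},\qquad B\subset S\text{ Borel}.
\]

\subsection{The limit theorem}

We make four assumptions.

\medskip
\noindent\textbf{Assumption RV.} \emph{$X\in RV_\alpha(\{a_n\},D,\nu)$.}

\smallskip
\noindent\textbf{Assumption H.} \emph{The function $f:\Rb\to[0,\infty]$ is Borel measurable and finite on $\rr^d$, and $f(\lambda x)=\lambda f(x)$ for all $x$ and all $\lambda>0$.}

\smallskip
\noindent\textbf{Assumption F$'$.} \emph{Each set $\{f>t\}$, $t>0$, is bounded away from $D$, and $\nu\{f>0\}>0$.}

\smallskip
\noindent\textbf{Assumption C$'$.} \emph{The set $\Disc(f)$ of points of $\RD$ at which $f$ is discontinuous is $\nu$-null.}

\begin{remark}\label{r:compare}
Assumptions RV and H are those of \cite{SS}. In place of $\nu\{f>0\}>0$, Assumption F of \cite{SS} requires $\inf_Kf>0$ for every compact $K\subset\RD$. This implies F$'$, because $\nu\neq0$. Assumption C of \cite{SS} requires the \emph{closure} of $\Disc(f)$ to be $\nu$-null, which implies C$'$. The next result therefore contains \cite[Theorem 3.14]{SS}.
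\end{remark}

\begin{theorem}\label{t:main}
Under Assumptions RV, H, F$'$ and C$'$, the constant $C:=\nu\{f>1\}$ is positive and finite, and
\[
 a_n^{-1}X_{k(n)}\Longrightarrow Y\quad\text{in }\rr^d,\qquad P_Y(dx)=e^{-Cf(x)^{-\alpha}}\,\nu(dx).
\]
Here the density is $0$ where $f=0$, and $P_Y$ is a probability measure on $\rr^d\setminus D$. For any polar coordinates, $C=\int_Sf(\theta)^\alpha\,\sigma(d\theta)$.
\end{theorem}

\begin{proof}
By F$'$, the function $f$ vanishes on $D$, and the sets $\{f>t\}=t\{f>1\}$ are relatively compact in $\RD$. Fact \ref{f:scaling} gives
\begin{equation}\label{e:tail}
 \nu\{f>t\}=Ct^{-\alpha},\qquad t>0,
\end{equation}
and $0<C<\infty$ by F$'$. Fix an open set $G\subset\Rb$.

\smallskip
\emph{Step 1: level sets.} The right-hand side of \eqref{e:tail} is continuous in $t$, so $\nu\{f=t\}=0$. The boundary of $\{f>t\}$ lies in $\{f=t\}\cup\Disc(f)$, and is thus $\nu$-null. By (P2), for every $t>0$,
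\begin{equation}\label{e:level}
 \nu_n\{f>t\}\to Ct^{-\alpha},\qquad
 \liminf_n\nu_n\bigl(G\cap\{f>t\}\bigr)\ge\nu\bigl(G\cap\{f>t\}\bigr).
\end{equation}

\emph{Step 2: the lower bound.} Let $M_n=\max_{i<n}f(a_n^{-1}X_i)$. By \eqref{e:level},
\[
 P(M_n\le t)=\bigl(1-\nu_n\{f>t\}/n\bigr)^{n-1}\to e^{-Ct^{-\alpha}},\qquad t>0.
\]
Use (Q) to choose $Z_n\stackrel{d}{=}M_n$ with $Z_n\to Z$ almost surely, where $P(Z\le t)=e^{-Ct^{-\alpha}}$. For each $t>Z$ we eventually have $Z_n<t$. Applying \eqref{e:level} and then letting $t\downarrow Z$, we get
\[
 \liminf_n\nu_n\bigl(G\cap\{f>Z_n\}\bigr)\ge\nu\bigl(G\cap\{f>Z\}\bigr)\quad\text{almost surely}.
\]
By homogeneity, $k(n)$ also maximizes $f(a_n^{-1}X_i)$. Lemma \ref{l:key} for the vectors $a_n^{-1}X_i$, followed by Fatou's lemma, yields
\begin{equation}\label{e:lower}
\begin{split}
 \liminf_nP(a_n^{-1}X_{k(n)}\in G)&\ge\liminf_n\E\,\nu_n\bigl(G\cap\{f>Z_n\}\bigr)\\
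 &\ge\E\,\nu\bigl(G\cap\{f>Z\}\bigr).
\end{split}
\end{equation}

\emph{Step 3: total mass.} Put $Q(A)=\E\,\nu(A\cap\{f>Z\})$. By Tonelli's theorem,
\[
 Q(dx)=P\bigl(Z<f(x)\bigr)\,\nu(dx)=e^{-Cf(x)^{-\alpha}}\,\nu(dx).
\]
By \eqref{e:tail}, the total mass of $Q$ is $\E[CZ^{-\alpha}]$. This equals $1$, since $CZ^{-\alpha}$ is standard exponential. Hence \eqref{e:lower} and (P1) show that the law of $a_n^{-1}X_{k(n)}$ converges weakly to $Q$ on $\Rb$.

\smallskip
Like $\nu$, the measure $Q$ is carried by $\rr^d\setminus D$. Open subsets of $\rr^d$ are open in $\Rb$, so \eqref{e:lower} and (P1) also give the convergence in $\rr^d$.

It remains to check the second formula for $C$. By Fact \ref{f:scaling}, we have $\nu\{\tau>r,\ \theta\in B\}=r^{-\alpha}\sigma(B)$ for all $r>0$ and Borel $B\subset S$. These values determine the image of $\nu$ under $(\tau,\theta)$, which is therefore $\alpha r^{-\alpha-1}dr\,\sigma(d\theta)$. Thus $C=\nu\{\tau f(\theta)>1\}=\int_Sf(\theta)^\alpha\,\sigma(d\theta)$.
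\end{proof}

\begin{remark}\label{r:subseq}
Steps 1--3 use only three properties of $\nu$: it is the vague limit of $\nu_n$, it satisfies \eqref{e:tail}, and it does not charge $\Disc(f)$. They remain valid when $n$ runs through a subsequence.
\end{remark}

\section{Domains of attraction}\label{s:doa}

Remark \ref{r:subseq} also gives the characterization in \cite[Theorem 4.4]{SS}. We state explicitly that $f(Y)$ is non-degenerate, a condition that is tacit there. Without it, a constant $X$ with $a_n=1$ would be a counterexample. We need the following form of Gnedenko's one-dimensional theorem (see the Appendix).

\begin{fact}\label{f:gnedenko}
Let $\xi_i\ge0$ be iid, let $a_n>0$, and suppose that $a_n^{-1}\max_{i\le n}\xi_i$ has a non-degenerate limit in distribution. Then there are $\alpha,C>0$ such that $a_{\lfloor sn\rfloor}/a_n\to s^{1/\alpha}$ and $nP(\xi_1>a_nt)\to Ct^{-\alpha}$ for all $s,t>0$.
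\end{fact}

\begin{theorem}\label{t:doa}
Let $f$ satisfy Assumption H and be continuous on $\Rb$. Let $D=\{f=0\}$ and $a_n>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $X\in RV_\alpha(\{a_n\},D,\nu)$ for some $\alpha$ and $\nu$.
\item[(ii)] $a_n^{-1}X_{k(n)}\Rightarrow Y$ in $\rr^d$ for some $Y$ with $f(Y)$ non-degenerate.
\end{itemize}
\end{theorem}

\begin{proof}
For $t>0$, the set $\{f\ge t\}$ is compact in $\RD$ and the set $\{f>t\}$ is open.

(i)$\Rightarrow$(ii). Theorem \ref{t:main} applies. The variable $f(Y)$ is positive, and it has no atoms by Step 1.

(ii)$\Rightarrow$(i). By continuity, $a_n^{-1}\max_{i\le n}f(X_i)\Rightarrow f(Y)$. Fact \ref{f:gnedenko} gives the required property of $a_n$, together with $\nu_n\{f>t\}\to Ct^{-\alpha}$. Every compact $K\subset\RD$ lies in some $\{f>t\}$, so $\sup_n\nu_n(K)<\infty$. Hence every subsequence of $(\nu_n)$ has a further subsequence that converges vaguely \cite[Propositions 3.16 and 3.17]{R}.

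Let $\nu$ be such a limit. By (P2), $\nu\{f>t\}\le Ct^{-\alpha}\le\nu\{f\ge t\}$ for all $t>0$, which forces \eqref{e:tail}. Remark \ref{r:subseq} now gives $P_Y=e^{-Cf^{-\alpha}}\nu$, that is, $\nu=e^{Cf^{-\alpha}}P_Y$ on $\RD$. This measure is non-zero, is carried by $\rr^d\setminus D$, and does not depend on the subsequence. So the whole sequence $\nu_n$ converges to it.
\end{proof}

\section{An example}\label{s:ex}

\begin{example}[A loss with dense discontinuities]
Let $d=2$, $D=\{0\}$ and $X=R(\cos U,\sin U)$. Here $P(R>r)=r^{-\alpha}$ for $r\ge1$, and $U$ is uniform on $[0,2\pi)$ and independent of $R$. Assumption RV holds with $a_n=n^{1/\alpha}$ and $\nu=\alpha r^{-\alpha-1}dr\,du/(2\pi)$ in the usual polar coordinates. Enumerate the rationals in $(0,2\pi)$ as $q_1,q_2,\ldots$, and set
\[
 f(x)=\|x\|\,g(\arg x),\qquad g(u)=1+\sum_{j:\,q_j\le u}2^{-j},
\]
with $f(0)=0$ and $f=\infty$ at the infinite points. Then $\|x\|\le f(x)\le2\|x\|$, and H and F$'$ hold. The set $\Disc(f)$ is a dense, countable union of rays. It is $\nu$-null, but its closure is the whole punctured space. Thus Assumption C of \cite{SS} fails, while Theorem \ref{t:main} applies with $C=(2\pi)^{-1}\int_0^{2\pi}g(u)^\alpha\,du$.
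\end{example}

\appendix
\section{Proofs of two standard facts}

\begin{proof}[Proof of Fact \ref{f:scaling}]
Let $m=\lfloor\lambda^\alpha n\rfloor$ and $c_n=a_n/a_m$, so that $c_n\to1/\lambda$. For continuous $g$ with compact support in $\RD$,
\[
 \int g\,d\nu_m=\frac mn\int g(c_nx)\,\nu_n(dx).
\]
The map $(c,x)\mapsto cx$ is continuous on $(0,\infty)\times\RD$. Hence the functions $g(c_n\,\cdot)$ vanish outside one compact set $K$ and converge uniformly to $g(\cdot/\lambda)$. Since $\sup_n\nu_n(K)<\infty$, we obtain $\int g\,d\nu=\lambda^\alpha\int g(x/\lambda)\,\nu(dx)$ in the limit. This is the claim.
\end{proof}

\begin{proof}[Proof of Fact \ref{f:gnedenko}]
By the extremal types theorem \cite[Proposition 0.3]{R}, the limit is of Fr\'echet, Gumbel or Weibull type. Being carried by $[0,\infty)$, it is of Fr\'echet type, with some index $\alpha>0$. By \cite[Proposition 1.11]{R}, the tail of $\xi_1$ then varies regularly with index $-\alpha$. Moreover, $b_n^{-1}\max_{i\le n}\xi_i$ tends to the standard $\alpha$-Fr\'echet law, where $b_n$ is the $(1-1/n)$-quantile of $\xi_1$. This sequence varies regularly with index $1/\alpha$, and $nP(\xi_1>b_nt)\to t^{-\alpha}$. Convergence to types \cite[Proposition 0.2]{R} gives $b_n/a_n\to c\in(0,\infty)$, and the claim follows with $C=c^\alpha$.
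\end{proof}

\end{document}
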